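\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wt}{\mathbf{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\parr}{\mathcal A_P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Robinson--Schensted Correspondence for $P$-Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Robinson--Schensted correspondence for the $P$-arrays of an
arbitrary (3+1)-free poset. It assigns to a $P$-array a $P$-tableau in the same
component of Ehrhard's crystal, together with a semistandard tableau of the same
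shape. This proves the $s$-positivity theorems of Gasharov, Shareshian--Wachs and
Ehrhard bijectively, and splits every component into type A crystals. A variant
for words preserves descents. The algorithm is built from crystal operators by
means of the involution principle.
\end{abstract}
\maketitle

\section{Introduction}
Gasharov proved that the chromatic symmetric function \cite{Sta95} of the
incomparability graph of a (3+1)-free poset $P$ is $s$-positive, with
coefficients that count $P$-tableaux \cite{Gas96}. When $P$ is a chain, this is
the identity behind the Robinson--Schensted correspondence. Stanley asked for a
direct bijection that does the same work for every $P$ \cite{Sta98}.

Most of the surrounding positivity questions have now been answered. Hikita
proved the Stanley--Stembridge conjecture \cite{SS93,Hik24}. The graded
$e$-positivity conjecture of Shareshian and Wachs \cite{SW16} was proved in
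\cite{OAI26}. The proposed extension of Gasharov's theorem to claw-free graphs is
false \cite{MM26,Pra26}.

The bijective problem has been harder to settle. Early algorithms appear in
\cite{Mag93,SWW97}, and Chow pointed out that the correspondence ought to respect
descents \cite{Cho99}. Kim and Pylyavskyy constructed such a correspondence for
natural unit interval orders that avoid two further subposets \cite{KP21}.
Blasiak, Eriksson, Pylyavskyy and Siegl proved $s$-positivity of $P$-Knuth classes
for all (3+1)-free posets by algebraic methods \cite{BEPS25}.

The work closest to ours is \cite{Ehr22}. There Ehrhard puts a crystal structure
on $P$-arrays and shows that each component has an $s$-positive character. A
component can contain several $P$-tableaux. He separates out a set of arrays for
each tableau with at most two rows, and asks for a bijection covering all shapes.

In this paper we give such a bijection for every (3+1)-free poset and every shape
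(Theorem~\ref{thm:rs}). It never leaves a component of Ehrhard's crystal. As a
result each component is an explicit disjoint union of type A crystals, one for
each $P$-tableau it contains (Theorem~\ref{thm:typeA}). We do not claim that it
agrees with the two-row bijection of \cite{Ehr22}.

The method should be stated plainly. We insert one row at a time by alternating
two sign-reversing involutions, which is the involution principle of Garsia and
Milne \cite{GM81}. Both involutions are of Gessel--Viennot type \cite{GV85}, and
one ingredient is Ehrhard's refinement of Gasharov's involution. What we add is a
pair of involutions that touch the array only through crystal operators. The
algorithm may return to rows it has already passed, and we prove no polynomial
bound on its running time. In this respect it falls short of a one-pass bumping
rule. Proposition~\ref{prop:nonlocal} shows that some loss of locality cannot be
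avoided.

In Section~\ref{sec:crystal} we describe Ehrhard's operators by a signature rule
and build two reflections from them. In Section~\ref{sec:insert} we insert a
chain into a $P$-tableau, and in Section~\ref{sec:rs} we iterate this to obtain
the correspondence. The resulting crystal is studied in Section~\ref{sec:typeA},
and the quasisymmetric setting in Section~\ref{sec:nuio}. Finally,
Section~\ref{sec:words} gives the version for words.

\section{The $P$-Array Crystal}\label{sec:crystal}
Throughout, $P$ is a finite poset that is \textbf{(3+1)-free}: no element is
incomparable to all three elements of a 3-chain. Induced subposets inherit this
property. We write $\inc(P)$ for the incomparability graph.

\begin{definition}\cite{Gas96}
A \textbf{$P$-array} is a sequence $A=(A_1,A_2,\ldots)$ of disjoint, possibly
empty chains with union $P$, called its \textbf{rows}. We write $A_{r,c}$ for the
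$c$th smallest element of $A_r$, and $\parr$ for the set of $P$-arrays. The
\textbf{weight} of $A$ is $\wt(A)=(|A_1|,|A_2|,\ldots)$.

The pair $(r,c)$ is a \textbf{violation} if $A_{r+1,c}$ exists and either
$A_{r,c}$ does not exist or $A_{r+1,c}<_PA_{r,c}$. A \textbf{$P$-tableau} is a
$P$-array without violations. Its weight is a partition, called its
\textbf{shape} $\sh(A)$.
\end{definition}

The chromatic symmetric function of $\inc(P)$ is
$X_{\inc(P)}=\sum_{A\in\parr}x^{\wt(A)}$. We say that $A$ \textbf{has $m$ rows}
if $A_r$ is empty for $r>m$. The first $m$ rows of any array form an array for
an induced subposet, and we apply the same terms to them.

\subsection{Blocks}
Fix $A$ and $r$. A \textbf{block} is a connected component of the
incomparability graph of $A_r\cup A_{r+1}$. The \textbf{height} of a set $I$ is
$h(I)=|I\cap A_r|-|I\cap A_{r+1}|$.

\begin{lemma}\label{lem:blocks}
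The blocks can be listed as $B_1,\ldots,B_t$ so that all of $B_i$ lies below all
of $B_j$ whenever $i<j$. Every block has height $-1$, $0$ or $1$.
\end{lemma}
\begin{proof}
Let $x<_Py$ lie in different blocks, and let $x'$ be a neighbor of $x$. Then $x'$
is comparable to $y$, and $y<_Px'$ would give $x<_Px'$. So $x'<_Py$. The same
argument applies to neighbors of $y$, and the first claim follows by
connectedness.

The graph is bipartite with parts $A_r$ and $A_{r+1}$. Its degrees are at most 2
because $P$ is (3+1)-free. Hence each block is a path or an even cycle.
\end{proof}

The sets $I_j=B_1\cup\cdots\cup B_j$ for $0\le j\le t$ are the \textbf{cuts}.
Equivalently, a cut is a subset of $A_r\cup A_{r+1}$ that lies entirely below its
complement. Put
\[
\varepsilon_r(A)=-\min_j h(I_j),\qquad
\varphi_r(A)=\varepsilon_r(A)+|A_r|-|A_{r+1}|.
\]
Both numbers are nonnegative. To \textbf{flip} a block is to move each of its
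elements to the other of the two rows. The result is again a $P$-array, with the
same blocks.

\begin{definition}\label{def:ops}
If $\varphi_r(A)>0$, let $I_j$ be the last cut of minimal height and obtain
$f_r(A)$ by flipping $B_{j+1}$. If $\varepsilon_r(A)>0$, let $I_j$ be the first
cut of minimal height and obtain $e_r(A)$ by flipping $B_j$. In the remaining
cases the operators return $0$.
\end{definition}

This is the usual signature rule \cite{BS17}, applied to the heights of the
blocks. Thus $e_r$ and $f_r$ are partial inverses. The operator $f_r$ shortens
row $r$ by one, lengthens row $r+1$ by one, raises $\varepsilon_r$ by one and
lowers $\varphi_r$ by one.

\begin{proposition}\label{prop:same}
These are the crystal operators of \cite{Ehr22}.
\end{proposition}
\begin{proof}
Ehrhard's $r$ alignment places rows $r$ and $r+1$ in columns. Call their entries
upper and lower, and call an entry unpaired if it is alone in its column. We use
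the following facts from \cite[Sections~4 and~5]{Ehr22}.
\begin{enumerate}
\item If a lower entry $b$ is smaller than an upper entry $a$, then $b$ is
strictly left of $a$.
\item Unpaired lower entries are left of unpaired upper entries.
\item The entries strictly left of an unpaired entry are smaller than all the
other entries.
\item His $f_r$ flips the block of the leftmost unpaired upper entry, and is $0$
if there is none. His $e_r$ is its partial inverse.
\end{enumerate}
Let $u$ be the number of unpaired lower entries. By (1), a cut that contains a
paired lower entry also contains its partner. So a cut containing $p$ unpaired
upper entries has height at least $p-u$.

If there is no unpaired upper entry, then the full cut has the minimal height
$-u$, and both versions of $f_r$ return $0$. Otherwise let $x$ be the leftmost
unpaired upper entry. By (2) and (3), the entries left of $x$ form a cut $I_j$ of
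height $-u$. By (1), $x$ is minimal in the complement of $I_j$, so
$x\in B_{j+1}$. Every later cut contains $x$ and has height at least $1-u$. Hence
$I_j$ is the last cut of minimal height, and both versions flip $B_{j+1}$.
\end{proof}

A \textbf{component} of $\parr$ is a connected component of the graph with edges
$A\to f_r(A)$. An \textbf{$m$-component} is defined using only the edges with
$r<m$.

\begin{lemma}\label{lem:violation}
There is a violation of the form $(r,c)$ if and only if $\varepsilon_r(A)>0$. If
$c$ is the least such column, then the first cut of height $-1$ consists of the
first $c-1$ entries of row $r$ and the first $c$ entries of row $r+1$.
\end{lemma}
\begin{proof}
Write $a_i=A_{r,i}$ and $b_i=A_{r+1,i}$. A cut of height $-1$ has the form
$\{a_1,\ldots,a_{c-1},b_1,\ldots,b_c\}$. If $a_c$ exists then $b_c<_Pa_c$, so
$(r,c)$ is a violation.

Conversely let $c$ be least such that $(r,c)$ is a violation. Then
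$a_1,\ldots,a_{c-1}$ exist, and $b_c<_Pa_c$ if $a_c$ exists. To see that the
set above is a cut, we must check that $a_{c-1}<_Pb_{c+1}$ when both exist. The
element $a_{c-1}$ is comparable to one of $b_{c-1}<_Pb_c<_Pb_{c+1}$. It is above
none of them, since $(r,c-1)$ is not a violation. So it is below $b_{c+1}$. An
earlier cut of height $-1$ would give a violation in an earlier column.
\end{proof}

In particular, the $P$-tableaux are the arrays killed by every $e_r$, as in
\cite{Ehr22}.

\subsection{Two Reflections}
Let $d=|A_r|-|A_{r+1}|$, and write $f_r^{-k}$ for $e_r^k$. Since
$d=\varphi_r-\varepsilon_r$, the array
\[
s_r(A)=f_r^{\,d}(A)
\]
is always defined. The map $s_r$ is an involution that exchanges the lengths of
rows $r$ and $r+1$.

If $\varepsilon_r(A)\ge1$, we also put
\[
t_r(A)=f_r^{\,d+1}(A).
\]
This is defined because $-\varepsilon_r<d+1\le\varphi_r$. Its rows $r$ and $r+1$
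have lengths $|A_{r+1}|-1$ and $|A_r|+1$, and
$\varepsilon_r(t_rA)=\varphi_r(A)+1\ge1$. So $t_r$ is an involution on the arrays
with $\varepsilon_r\ge1$.

\begin{definition}
Let $A$ be a $P$-array that is not a $P$-tableau. Its \textbf{first violation} is
the violation $(r,c)$ with $c$ least and, subject to that, $r$ greatest. We set
$\iota(A)=t_r(A)$.
\end{definition}

The next lemma is the involution from the proof of \cite[Theorem~6.2]{Ehr22}.

\begin{lemma}\label{lem:iota}
The arrays $A$ and $\iota(A)$ have the same first violation. Hence $\iota$ is an
involution.
\end{lemma}
\begin{proof}
Let $(r,c)$ be the first violation and let $I$ be the first cut of height $-1$.
In computing $t_r$ we apply $f_r$ only when $\varepsilon_r\ge1$, and $e_r$ only
when $\varepsilon_r\ge2$. In both cases the flipped block lies outside $I$.

By Lemma~\ref{lem:violation}, $t_r$ therefore leaves unchanged all columns left
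of $c$, as well as the part of column $c$ below row $r$. The cut $I$ still has
height $-1$, so $(r,c)$ is still a violation.
\end{proof}

\section{Chain Insertion}\label{sec:insert}
Fix $m\ge1$ and a partition $\lambda=(\lambda_1,\ldots,\lambda_m)$ with
$\lambda_m=0$ and $|\lambda|\le|P|$. Set
\[
\Lambda_i=\lambda_i+m-i,\qquad R_i(A)=|A_i|+m-i\qquad(1\le i\le m).
\]
Then $\Lambda_1>\cdots>\Lambda_m=0$. The two reflections act on $R$ as follows:
\begin{equation}\label{eq:R}
\begin{aligned}
s_r&:\ (R_r,R_{r+1})\mapsto(R_{r+1}+1,\ R_r-1),\\
t_r&:\ (R_r,R_{r+1})\mapsto(R_{r+1},\ R_r).
\end{aligned}
\end{equation}

\begin{definition}
A \textbf{state} is a pair $(A,L)$, where $A$ is a $P$-array with $m$ rows and
$L=(L_1,\ldots,L_m)$ is a rearrangement of $\Lambda$ with $L_i\le R_i(A)$ for all
$i$. Its \textbf{sign} is the sign of the rearrangement.
\end{definition}

We think of $L_i$ as a label carried by row $i$. The difference $R_i-L_i$ counts
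the newly inserted cells that are assigned to that row.

\begin{definition}\label{def:alpha}
The map $\alpha$ acts on a state $(A,L)$ by the first rule that applies.
\begin{itemize}
\item[(A1)] Suppose $L_i<R_i$ for some $i<m$, and take the least such $i$.
Replace $A$ by $s_i(A)$ and exchange $L_i$ with $L_{i+1}$.
\item[(A2)] Suppose the first $m-1$ rows of $A$ do not form a tableau, and let
$(r,c)$ be their first violation. Replace $A$ by $t_r(A)$ and exchange $L_r$ with
$L_{r+1}$.
\item[(A3)] Do nothing.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:alpha}
The map $\alpha$ is an involution on states and reverses the sign of every state
it moves. Its fixed points are the pairs $(A,\Lambda)$ in which the first $m-1$
rows of $A$ form a tableau of shape $\lambda$.
\end{lemma}
\begin{proof}
Use primes for the data after the move. In case (A1), equation \eqref{eq:R} gives
\[
L'_i=L_{i+1}\le R_{i+1}<R'_i,\qquad L'_{i+1}=L_i\le R_i-1=R'_{i+1}.
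\]
So the result is a state. The rows above row $i$ are unchanged, so (A1) applies
again with the same $i$ and undoes the move.

If (A1) does not apply, then $L_i=R_i$ for all $i<m$. In case (A2) we have
$r+1<m$, so this remains true after the move by \eqref{eq:R}. Lemma~\ref{lem:iota},
applied to the first $m-1$ rows, shows that a second application undoes the move.
Both rules transpose two labels and so reverse the sign.

In case (A3) we have $L_i=R_i\ge1$ for $i<m$, which forces $L_m=0$. The numbers
$R_1,\ldots,R_{m-1}$ decrease strictly because the first $m-1$ rows form a
tableau. Hence $L=\Lambda$ and that tableau has shape $\lambda$. Conversely,
every such pair is a state to which neither (A1) nor (A2) applies.
\end{proof}

For the second involution, let $i(p)$ be the row that carries the label
$\Lambda_p$.

\begin{definition}\label{def:beta}
The map $\beta$ acts on a state $(A,L)$ by the first rule that applies.
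\begin{itemize}
\item[(B1)] Suppose $R_{i(p)}\ge\Lambda_{p-1}$ for some $p\ge2$, and take the
greatest such $p$. Exchange the labels $\Lambda_p$ and $\Lambda_{p-1}$, leaving
$A$ unchanged.
\item[(B2)] Suppose $A$ is not a $P$-tableau, and let $(r,c)$ be its first
violation. Replace $A$ by $t_r(A)$ and exchange $L_r$ with $L_{r+1}$.
\item[(B3)] Do nothing.
\end{itemize}
\end{definition}

Recall that $\mu/\lambda$ is a \textbf{horizontal strip} if
$\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$.

\begin{lemma}\label{lem:beta}
The map $\beta$ is an involution on states and reverses the sign of every state
it moves. Its fixed points are the pairs $(A,\Lambda)$ in which $A$ is a
$P$-tableau and $\sh(A)/\lambda$ is a horizontal strip.
\end{lemma}
\begin{proof}
In case (B1), both $R_{i(p)}$ and $R_{i(p-1)}$ are at least $\Lambda_{p-1}$. So
the result is a state, and the inequality in (B1) still holds at $p$. The rows
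carrying $\Lambda_q$ for $q>p$ are unaffected. Thus the same $p$ is selected
again.

In case (B2), the set of pairs $(L_i,R_i)$ is unchanged by \eqref{eq:R}. So the
result is a state to which (B1) still does not apply, and Lemma~\ref{lem:iota}
shows that a second application undoes the move. Again both rules reverse the
sign.

In case (B3) we have $R_{i(p)}<\Lambda_{p-1}\le R_{i(p-1)}$ for all $p\ge2$.
Since $A$ is a $P$-tableau, $R$ is strictly decreasing. Hence $i(p)=p$ and
$L=\Lambda$. With $\mu=\sh(A)$, the inequalities $\Lambda_p\le R_p$ and
$R_p<\Lambda_{p-1}$ read $\lambda_p\le\mu_p$ and $\mu_p\le\lambda_{p-1}$. The
converse follows by reading these inequalities backwards.
\end{proof}

\begin{definition}\label{def:insert}
Let $C\subseteq P$ be a chain and let $T$ be a tableau on $P\setminus C$ of shape
$\lambda$. Let $A$ have $T$ as its first $m-1$ rows and $C$ as row $m$. Starting
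from $(A,\Lambda)$, apply $\beta,\alpha,\beta,\alpha,\ldots$ and stop at the
first state that $\beta$ fails to move. The array in that state is the
\textbf{insertion} $T\leftarrow_mC$.
\end{definition}

\begin{theorem}\label{thm:pieri}
Insertion terminates. It is a bijection from the pairs $(T,C)$ of
Definition~\ref{def:insert} onto the $P$-tableaux $T'$ for which
$\sh(T')/\lambda$ is a horizontal strip. The tableau $T\leftarrow_mC$ lies in the
$m$-component of the starting array.
\end{theorem}
\begin{proof}
Join each state to its images under $\alpha$ and $\beta$, omitting loops. This
gives a finite graph in which every vertex meets at most one edge of each kind.
Its connected components are therefore alternating paths and cycles, where a path
may be a single vertex. The ends of the paths are fixed points of $\alpha$ or
$\beta$.

All fixed points have positive sign, and every edge reverses the sign. So every
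path has an even number of edges. Consequently one of its ends is fixed by
$\alpha$ and the other by $\beta$; a single vertex is fixed by both. Insertion
follows the path from the first end to the second. By Lemmas~\ref{lem:alpha}
and~\ref{lem:beta} it is a bijection between the stated sets.

The array is only ever changed by $s_r$ or $t_r$ with $r<m$. These are powers of
$e_r$ or $f_r$, which proves the last claim.
\end{proof}

The inverse starts at $(T',\Lambda)$ and applies $\alpha,\beta,\alpha,\ldots$. In
either direction only the current state needs to be stored.

As an example, let $P_4$ be the poset on $\{1,2,3,4\}$ in which $i<_Pj$ when
$j\ge i+2$. We write arrays with bars between the rows. Figure~\ref{fig:walk}
inserts the chain $14$ into the tableau $3\,|\,2$. After four moves the new cells
have reached their final rows, but the entry 3 now sits above the smaller entry
1. The remaining moves repair this violation.

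\begin{figure}[ht]
\[
\begin{array}{c|c|c|c}
\text{rule}&A&R&L\\ \hline
&3\,|\,2\,|\,14&(3,2,2)&(3,2,0)\\
\text{B1}&3\,|\,2\,|\,14&(3,2,2)&(3,0,2)\\
\text{A1}&3\,|\,24\,|\,1&(3,3,1)&(3,2,0)\\
\text{B1}&3\,|\,24\,|\,1&(3,3,1)&(2,3,0)\\
\text{A1}&24\,|\,3\,|\,1&(4,2,1)&(3,2,0)\\
\text{B2}&24\,|\,\varnothing\,|\,13&(4,1,2)&(3,0,2)\\
\text{A1}&\varnothing\,|\,24\,|\,13&(2,3,2)&(0,3,2)\\
\text{B1}&\varnothing\,|\,24\,|\,13&(2,3,2)&(2,3,0)\\
\text{A2}&4\,|\,2\,|\,13&(3,2,2)&(3,2,0)\\
\text{B1}&4\,|\,2\,|\,13&(3,2,2)&(3,0,2)\\
\text{A1}&4\,|\,13\,|\,2&(3,3,1)&(3,2,0)\\
\text{B1}&4\,|\,13\,|\,2&(3,3,1)&(2,3,0)\\
\text{A1}&14\,|\,3\,|\,2&(4,2,1)&(3,2,0)
\end{array}
\]
\caption{\label{fig:walk}An insertion for $P_4$ with $m=3$ and $\Lambda=(3,2,0)$.}
\end{figure}

\section{The Correspondence}\label{sec:rs}
\begin{definition}
Let $A\in\parr$. Let $T_0$ be empty, and define
\[
T_i=T_{i-1}\leftarrow_iA_i,
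\]
where the insertion takes place in the subposet $A_1\cup\cdots\cup A_i$.
Inserting an empty chain changes nothing, so the sequence stabilizes. Its final
value is the \textbf{insertion tableau} $T(A)$. The \textbf{recording tableau}
$Q(A)$ has the entry $i$ in each cell of $\sh(T_i)/\sh(T_{i-1})$. We write
$\RS(A)=(T(A),Q(A))$.
\end{definition}

\begin{theorem}\label{thm:rs}
Let $P$ be a finite (3+1)-free poset. The map $\RS$ is a bijection from $\parr$
onto the pairs $(T,Q)$ in which $T$ is a $P$-tableau and $Q$ is a semistandard
Young tableau of the same shape. It has the following properties.
\begin{enumerate}
\item The content of $Q(A)$ is $\wt(A)$.
\item Replacing the first $i$ rows of $A$ by $T_i$ gives an array in the
$i$-component of $A$. In particular, $T(A)$ lies in the component of $A$.
\item If $A$ is a $P$-tableau, then $T(A)=A$ and row $i$ of $Q(A)$ is filled
with $i$.
\item For every automorphism $\sigma$ of $P$ we have
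$\RS(\sigma A)=(\sigma T(A),Q(A))$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:pieri}, each $\sh(T_i)/\sh(T_{i-1})$ is a horizontal strip
with $|A_i|$ cells. So $Q(A)$ is semistandard and (1) holds.

Conversely, let $(T,Q)$ be given and let $m$ be at least the largest entry of
$Q$. The entries of $Q$ that are at most $i$ occupy a partition $\lambda^{(i)}$
with at most $i$ parts. Put $T_m=T$. For $i=m,\ldots,1$, apply
Theorem~\ref{thm:pieri} to the subposet filled by $T_i$, with
$\lambda=\lambda^{(i-1)}$. It gives a unique pair $(T_{i-1},A_i)$ such that
$T_{i-1}$ has shape $\lambda^{(i-1)}$ and $T_{i-1}\leftarrow_iA_i=T_i$. Thus
$(T,Q)$ has exactly one preimage.

The operators $e_r$ and $f_r$ depend only on rows $r$ and $r+1$. So (2) follows
from the last claim of Theorem~\ref{thm:pieri} by induction on $i$. If $A$ is a
$P$-tableau, then by Lemma~\ref{lem:beta} every insertion starts at a fixed point
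of $\beta$, which gives (3). Finally, the rules refer only to row indices, labels
and the order relation, which gives (4).
\end{proof}

For a $P$-tableau $T$, let $\mathcal A_{P,T}=\{A\in\parr\mid T(A)=T\}$.

\begin{corollary}\label{cor:schur}
Each component of $\parr$ is the disjoint union of the sets $\mathcal A_{P,T}$
over the $P$-tableaux $T$ that it contains, and
\[
\sum_{A\in\mathcal A_{P,T}}x^{\wt(A)}=s_{\sh(T)}.
\]
\end{corollary}

Summing over one component gives \cite[Theorem~6.2]{Ehr22}. Summing over all
components gives Gasharov's theorem.

\begin{remark}
Replacing each element of $P$ by an antichain of copies preserves the (3+1)-free
condition. By property (4), the correspondence for the enlarged poset commutes
with permuting the copies. It therefore descends to arrays and tableaux with
repeated entries, and it preserves the multiplicity of every entry.
\end{remark}

\section{A Type A Crystal}\label{sec:typeA}
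Let $B(\lambda)$ be the usual crystal on semistandard Young tableaux of shape
$\lambda$ \cite{BS17}. A crystal is of \textbf{type A} if each of its components
is isomorphic to some $B(\lambda)$. Ehrhard's crystal need not be of type A,
since a component can have several highest weight elements.

\begin{definition}
If $\RS(A)=(T,Q)$, put $\tilde f_r(A)=\RS^{-1}(T,f_rQ)$ when $f_rQ\ne0$, and
$\tilde f_r(A)=0$ otherwise. Define $\tilde e_r$ in the same way.
\end{definition}

\begin{theorem}\label{thm:typeA}
The operators $\tilde e_r,\tilde f_r$ make $\parr$ a type A crystal. Its
components are the sets $\mathcal A_{P,T}$, and its highest weight elements are
the $P$-tableaux. Moreover:
\begin{enumerate}
\item If $\tilde f_r(A)\ne0$, then it lies in the $(r+1)$-component of $A$ in
Ehrhard's crystal. In particular, no row after row $r+1$ changes.
\item On every component of Ehrhard's crystal that is already of type A, we have
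$\tilde f_r=f_r$ for all $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
The opening claims follow from Theorem~\ref{thm:rs}, using property (3) there for
the highest weight elements.

The operator $f_r$ on $Q$ does not change the shapes $\lambda^{(i)}$ for
$i\ge r+1$. Inverting the correspondence, we find that $A$ and $\tilde f_r(A)$
have the same rows after row $r+1$ and the same tableau $T_{r+1}$. Now (1)
follows from Theorem~\ref{thm:rs}(2).

For (2), let $\theta$ be an isomorphism from a component onto $B(\lambda)$, and
let $A$ lie in that component. The $i$-component of $\theta(A)$ has a unique
element killed by $e_1,\ldots,e_{i-1}$. The first $i$ parts of its weight form
the shape occupied by the entries of $\theta(A)$ that are at most $i$. By
Theorem~\ref{thm:rs}(2) and Lemma~\ref{lem:violation}, this shape is $\sh(T_i)$.
Since this holds for all $i$, we have $Q(A)=\theta(A)$. The component contains
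only one $P$-tableau, so $\tilde f_r=f_r$ on it.
\end{proof}

When $P$ is a chain, the blocks are single elements and Ehrhard's crystal is the
usual crystal on words. The proof of (2) then shows that $\RS$ is the classical
correspondence, up to reading conventions.

It is natural to want $\tilde f_r$ to change only rows $r$ and $r+1$, as $f_r$
does. This is incompatible with respecting components, already for three rows.

\begin{proposition}\label{prop:nonlocal}
There is no type A crystal $(e'_r,f'_r)_{r=1,2}$ on the $P_4$-arrays with three
rows such that each $f'_r$ changes only rows $r$ and $r+1$ and stays within
3-components of Ehrhard's crystal.
\end{proposition}
\begin{proof}
Suppose there is one, and let $U=24\,|\,13\,|\,\varnothing$. As $P_4$ has no
3-chain, $U$ is a highest weight element, of weight $(2,2,0)$. Its component is
therefore the three-letter crystal $B(2,2)$, in which
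\[
f'_2f'_1f'_2(U)=f'_1f'_2f'_2(U)\ne0.
\]
The array $f'_2(U)$ is either $24\,|\,1\,|\,3$ or $24\,|\,3\,|\,1$. By
Definition~\ref{def:ops}, the 3-component of the former is
\[
\{\,24\,|\,1\,|\,3,\quad 2\,|\,14\,|\,3,\quad 2\,|\,4\,|\,13\,\},
\]
and it does not contain $U$. So $f'_2(U)=24\,|\,3\,|\,1$.

The only 2-chain in $\{2,3,4\}$ is $24$, so $f'_1f'_2(U)=3\,|\,24\,|\,1$. Hence
the left side of the displayed equation has 3 in its first row. On the other
hand, $f'_2f'_2(U)=24\,|\,\varnothing\,|\,13$, so the right side has 3 in its
third row. This is a contradiction.
\end{proof}

\section{Natural Unit Interval Orders}\label{sec:nuio}
A \textbf{natural unit interval order} is a poset on $\{1,\ldots,n\}$ with two
properties. First, $u<_Pw$ implies $u<w$. Second, if $u<_Pw$ and $v$ is
incomparable to both, then $u<v<w$. Such posets are (3+1)-free \cite{SW16}.

For $A\in\parr$, let $\asc(A)$ count the incomparable pairs $u<v$ for which $u$
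lies in an earlier row than $v$. The chromatic quasisymmetric function of
\cite{SW16} is
\[
X_{\inc(P)}(x,q)=\sum_{A\in\parr}q^{\asc(A)}x^{\wt(A)}.
\]
Ehrhard proved that $\asc$ is constant on the components of his crystal
\cite[Theorem~7.3]{Ehr22}. Together with Corollary~\ref{cor:schur}, this gives a
bijective proof of the $s$-positivity theorem of Shareshian and Wachs.

\begin{corollary}
If $P$ is a natural unit interval order, then $\asc(A)=\asc(T(A))$ for every
$A\in\parr$. Consequently
\[
X_{\inc(P)}(x,q)=\sum_Tq^{\asc(T)}s_{\sh(T)},
\]
where the sum is over all $P$-tableaux.
\end{corollary}

\section{Words and Descents}\label{sec:words}
We return to an arbitrary (3+1)-free poset $P$, with $n\ge1$ elements. A
\textbf{word} is a listing $w=w_1\cdots w_n$ of $P$, which we identify with the
array $w_1|\cdots|w_n$. Let
\[
N(w)=\{i<n\mid w_i\not>_Pw_{i+1}\}
\]
be the complement of its set of $P$-descents. For a standard Young tableau $Q$,
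let $\Des(Q)$ be the set of $i$ such that $i+1$ lies in a later row than $i$.

Let $S\subseteq\{1,\ldots,n-1\}$. If $N(w)\subseteq S$, then cutting $w$ after
each position in $S$ leaves decreasing chains. Taking them as rows gives an array
$w^S$. This is a bijection from the words with $N(w)\subseteq S$ onto the arrays
whose weight is the composition determined by $S$.

\begin{lemma}\label{lem:word}
The arrays $w$ and $w^S$ lie in the same component.
\end{lemma}
\begin{proof}
If row $r+1$ is empty, then $f_r$ moves the smallest entry of row $r$ into it.
Repeating this, we can move the smallest entry of a row down through any run of
empty rows. Starting from $w^S$, move $w_n$ to row $n$, then $w_{n-1}$ to row
$n-1$, and so on. When its turn comes, $w_j$ is the smallest entry of its row,
that row has index at most $j$, and the subsequent rows up to row $j$ are empty.
The final array is $w$.
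\end{proof}

The last step is a bijective form of inclusion--exclusion, going back to
\cite{GM81,Gor83}. A similar step is used for a different purpose in
\cite{OAI26}.

\begin{theorem}\label{thm:words}
There is an explicit bijection from words onto the pairs $(T,Q)$, where $T$ is a
$P$-tableau and $Q$ is a standard Young tableau of the same shape, with the
following properties. The tableau $T$ lies in the component of $w$, and
$\Des(Q)=N(w)$. Equivalently, the $P$-descents of $w$ are the descents of the
transpose of $Q$.
\end{theorem}
\begin{proof}
Fix a component $K$. Let $X_D$ be the set of words in $K$ with $N(w)=D$. Let
$Y_D$ be the set of pairs $(T,Q)$ with $T\in K$ and $\Des(Q)=D$.

Standardization identifies the semistandard tableaux whose content is the
composition determined by $S$ with the standard tableaux satisfying
$\Des(Q)\subseteq S$. So by Theorem~\ref{thm:rs} and Lemma~\ref{lem:word},
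applying $\RS$ to $w^S$ and standardizing gives a bijection
\[
\phi_S:\bigsqcup_{D\subseteq S}X_D\longrightarrow\bigsqcup_{D\subseteq S}Y_D.
\]

We define bijections $\psi_S:X_S\to Y_S$ by induction on $|S|$. Let $\chi$ be the
union of the maps $\psi_D$ with $D\subsetneq S$. Given $w\in X_S$, put
$y_0=\phi_S(w)$. As long as $y_j\notin Y_S$, put
$y_{j+1}=\phi_S\chi^{-1}(y_j)$.

The partial map $\phi_S\chi^{-1}$ is injective, and $y_0$ is not in its image. So
the $y_j$ are distinct and the sequence must reach $Y_S$. Its last term is
$\psi_S(w)$. Running the sequence backwards from an element of $Y_S$ gives the
inverse of $\psi_S$. The union of the maps $\psi_S$ over all $S$ and $K$ is the
required bijection.
\end{proof}

For a natural unit interval order, this bijection also preserves $\asc$, since
it preserves components.

Two questions remain. The first is whether a correspondence with the properties
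of Theorem~\ref{thm:rs} can be computed in polynomial time. The second concerns
the coarser classes obtained by allowing any block of nonzero height to be
flipped. Hwang and the authors of \cite{BEPS25} conjecture that such classes have
$e$-positive generating functions \cite{Hwa24,BEPS25}. Our correspondence
preserves these classes, but it does not decide that conjecture.

\begin{thebibliography}{BEPS25}
\bibitem[BEPS25]{BEPS25} J. Blasiak, H. Eriksson, P. Pylyavskyy and I. Siegl,
\emph{Noncommutative Schur functions for posets}, Selecta Math. 31 (2025).
\bibitem[BS17]{BS17} D. Bump and A. Schilling, \emph{Crystal bases:
representations and combinatorics}, World Scientific, 2017.
\bibitem[Cho99]{Cho99} T. Y. Chow, \emph{Descents, quasi-symmetric functions,
Robinson--Schensted for posets, and the chromatic symmetric function},
J. Algebraic Combin. 10 (1999).
\bibitem[Ehr22]{Ehr22} H. Ehrhard, \emph{A crystal analysis of $P$-arrays},
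arXiv:2205.01834.
\bibitem[GM81]{GM81} A. M. Garsia and S. C. Milne, \emph{A Rogers--Ramanujan
bijection}, J. Combin. Theory Ser. A 31 (1981).
\bibitem[Gas96]{Gas96} V. Gasharov, \emph{Incomparability graphs of (3+1)-free
posets are $s$-positive}, Discrete Math. 157 (1996).
\bibitem[GV85]{GV85} I. Gessel and G. Viennot, \emph{Binomial determinants,
paths, and hook length formulae}, Adv. Math. 58 (1985).
\bibitem[Gor83]{Gor83} B. Gordon, \emph{Sieve-equivalence and explicit
bijections}, J. Combin. Theory Ser. A 34 (1983).
\bibitem[Hik24]{Hik24} T. Hikita, \emph{A proof of the Stanley--Stembridge
conjecture}, arXiv:2410.12758.
\bibitem[Hwa24]{Hwa24} B.-H. Hwang, \emph{Chromatic quasisymmetric functions and
noncommutative $P$-symmetric functions}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem[KP21]{KP21} D. Kim and P. Pylyavskyy, \emph{Robinson--Schensted
correspondence for unit interval orders}, Selecta Math. 27 (2021).
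\bibitem[Mag93]{Mag93} A. Magid, Ph.D. thesis, Brandeis University.
\bibitem[MM26]{MM26} J. P. Matherne and A. H. Morales, \emph{Chromatic symmetric
functions of claw-free graphs are not Schur positive}, arXiv:2607.21508.
\bibitem[OAI26]{OAI26} OpenAI, \emph{Elementary positivity of chromatic
quasisymmetric functions}, preprint, 2026, github.com/openai/math.
\bibitem[Pra26]{Pra26} J. Prajapati, \emph{A counterexample to the claw-free
Schur-positivity conjecture}, arXiv:2607.26364.
\bibitem[SW16]{SW16} J. Shareshian and M. L. Wachs, \emph{Chromatic
quasisymmetric functions}, Adv. Math. 295 (2016).
\bibitem[Sta95]{Sta95} R. P. Stanley, \emph{A symmetric function generalization
of the chromatic polynomial of a graph}, Adv. Math. 111 (1995).
\bibitem[Sta98]{Sta98} R. P. Stanley, \emph{Graph colorings and related symmetric
functions: ideas and applications}, Discrete Math. 193 (1998).
\bibitem[SS93]{SS93} R. P. Stanley and J. R. Stembridge, \emph{On immanants of
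Jacobi--Trudi matrices and permutations with restricted position}, J. Combin.
Theory Ser. A 62 (1993).
\bibitem[SWW97]{SWW97} T. S. Sundquist, D. G. Wagner and J. West, \emph{A
Robinson--Schensted algorithm for a class of partial orders}, J. Combin. Theory
Ser. A 79 (1997).
\end{thebibliography}
\end{document}
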